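\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{teo}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{example}[prop]{Example}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Img}{\operatorname{Im}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\lla}{\longleftarrow}

\title[Projective varieties with isolated singularities are formal]
{Complex projective varieties\\ with isolated singularities are formal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{55P62, 32S50.}
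\keywords{Rational homotopy, formality, isolated singularities, $dd^c$-lemma, contractions.}

\begin{document}

\begin{abstract}
Chataur and Cirici showed, by means of mixed Hodge theory, that an $n$-dimensional
complex projective variety with normal isolated singularities is formal when its links
are rationally $(n-2)$-connected. We give a short proof whose only Hodge-theoretic
ingredient is the $dd^c$-lemma on smooth projective varieties. The proof uses neither
normality nor the condition on the links, so every complex projective variety with
isolated singularities is formal. It also applies to the space obtained by contracting
any subvariety that contains the singular locus.
\end{abstract}

\maketitle

\section{Introduction}

Sullivan \cite{Su} attaches to each topological space $X$ a commutative differential
graded algebra (cdga) $\Aa_{pl}(X)$ of rational polynomial forms. One calls $X$
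\emph{formal} when finitely many quasi-isomorphisms of cdga's, pointing in either
direction, join $\Aa_{pl}(X)$ to the ring $H^*(X;\QQ)$ with zero differential. The
cohomology ring of such a space holds all the information contained in $\Aa_{pl}(X)$.
Smooth complex projective varieties have this property, by the theorem of Deligne,
Griffiths, Morgan and Sullivan \cite{DGMS}.

Singular projective varieties need not be formal, since by work of Simpson \cite{Si} and
Kapovich--Koll\'ar \cite{KK} their fundamental groups range over all finitely presented
groups. In the positive direction, Chataur and Cirici \cite[Theorem 4.3]{CC} proved that
a projective variety of dimension $n$ with normal isolated singularities is formal if
the link $L$ of each singular point satisfies $\widetilde H^k(L;\QQ)=0$ for $k\leq n-2$.
In this paper we give a simpler proof of their theorem, and find that normality and the
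hypothesis on the links can both be dropped: \emph{every complex projective variety with
isolated singularities is formal} (Theorem \ref{main}). We have not found this stronger
statement in the literature.

The proof in \cite{CC} rests on the mixed Hodge diagrams of Navarro Aznar \cite{Na}, on
the theorem of Cirici and Guill\'en \cite{CG} that the weight spectral sequence
determines the complex homotopy type, and on the purity of $H^k(X)$ for $k>n$. The later
paper \cite{CC2} carries this method over to intersection homotopy types, and general
criteria that derive formality from purity are developed in \cite{CH} and surveyed in
\cite{EH}. We use none of these results. Apart from basic topology, we quote three
classical theorems: the smooth case \cite{DGMS}, resolution of singularities, and descent
of formality from $\RR$ to $\QQ$. The last two are also used in \cite{CC}.

The argument runs as follows. Let $Y\to X$ be a resolution whose exceptional divisor $D$
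has simple normal crossings. In Section \ref{Smodels} we apply the theorem of \cite{DGMS}
to $Y$ and to all intersections of components of $D$ at once. A Mayer--Vietoris induction
then replaces the restriction of forms from $Y$ to $D$ by a morphism
$\varphi:H^*(Y;\RR)\to E$ whose image contains no non-zero coboundary. The variety $X$ is
modelled by a homotopy pull-back along $\varphi$, that is, by an algebra of paths in $E$
with parameter $t$. In Section \ref{Sstrict} we show that every cohomology class of this
algebra is represented by a constant path plus a multiple of $dt$. Since $dt\cdot dt=0$,
these representatives can be chosen to form a subalgebra, and formality follows. The
theorem is deduced in Section \ref{Sisolated}. In Section \ref{Scontractions} we treat
contractions of subvarieties, removing the extra conditions from \cite[Theorem 5.3]{CC}.

Several ideas come from earlier work. The algebra $E$ is an inductive form of the
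Thom--Whitney model of a normal crossings variety, which goes back to \cite{Na} and
appears in \cite[Proposition 2.11]{CC}. The path model of $X$, and the remark that classes
vanishing on $D$ annihilate the remaining ones, are taken from \cite{CC}. When $E$ has
zero differential, the argument of Section \ref{Sstrict} is the one given in
\cite[Theorem 4.5]{CC} for a smooth exceptional divisor, and is a version of the
classical fact that the cofibre of a formal map is formal (see \cite{FT} for formal
maps). Our contribution is to observe that this argument does not need $E$ to be formal,
and that what it does need follows directly from the smooth case.

\section{Mayer--Vietoris models}\label{Smodels}

In this section we build a model for the inclusion of a normal crossings divisor in a
smooth projective variety.

Unless otherwise stated, cdga's are unital, non-negatively graded and defined over $\RR$.
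The zero algebra is allowed. Two cdga's, or two diagrams of cdga's, are \emph{weakly
equivalent}, written $\simeq$, if they are joined by a finite string of objectwise
quasi-isomorphisms. We write $\Aa(T)$ for the cdga of real polynomial forms on a space
$T$. For a subspace $S\subset T$ the restriction $\Aa(T)\to\Aa(S)$ is surjective, and its
kernel $\Aa(T,S)$ computes $H^*(T,S;\RR)$, naturally in the pair \cite[\S10]{FHT}. For a
finite set $\Sigma$ we have $\Aa(\Sigma)=\RR^\Sigma$, concentrated in degree $0$.

Varieties are complex and reduced, and may be reducible, disconnected or empty. A
projective variety can be triangulated so that finitely many given closed subvarieties
become subcomplexes \cite{Hi2}. In particular, it forms a finite CW pair with any closed
subvariety.

\subsection{Homotopy pull-backs}
Let $\Lambda(t,dt)$ be the cdga of polynomial forms on the interval. For a cdga $E$ put
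$E[t,dt]=\Lambda(t,dt)\otimes E$. We denote by $e(0),e(1)\in E$ the values of
$e\in E[t,dt]$ at $t=0$ and $t=1$, with $dt$ sent to $0$. The elements of
$E\subset E[t,dt]$ are the \emph{constant paths}.

\begin{defi}
The \emph{homotopy pull-back} of two morphisms of cdga's $\varphi:A\to E$ and
$\psi:C\to E$ is the cdga
$$P=P(A\to E\leftarrow C)=
\{(a,e,c)\in A\times E[t,dt]\times C\ :\ e(0)=\varphi(a),\ e(1)=\psi(c)\}.$$
Morphisms $\alpha:R\to A$ and $\gamma:R\to C$ with $\varphi\alpha=\psi\gamma$ induce a
\emph{canonical morphism} $R\to P$, given by
$x\mapsto(\alpha(x),\varphi\alpha(x),\gamma(x))$ with a constant path in the middle.
\end{defi}

\begin{lem}\label{les}
There is a natural long exact sequence
$$\cdots\lra H^{k-1}(E)\lra H^k(P)\lra H^k(A)\oplus H^k(C)
\xrightarrow{\ \psi-\varphi\ }H^k(E)\lra\cdots$$
in which the map $H^{k-1}(E)\to H^k(P)$ sends $[\kappa]$ to $[(0,dt\cdot\kappa,0)]$.
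In particular, weakly equivalent diagrams have weakly equivalent homotopy pull-backs.
\end{lem}
\begin{proof}
The projection $P\to A\times C$ is surjective, because $(a,c)$ lifts to
$(a,(1-t)\varphi(a)+t\psi(c),c)$. Its kernel is $J\otimes E$, where
$J\subset\Lambda(t,dt)$ consists of the forms vanishing at both end points. The
cohomology of $J$ is spanned by $dt$. If $(a,c)$ is a cocycle, the differential of the
above lift is $(0,dt\cdot(\psi(c)-\varphi(a)),0)$. This gives the sequence, and the five
lemma gives the last assertion.
\end{proof}

The next lemma is excision, written in terms of cdga's.

\begin{lem}\label{excision}
Let $f:(T',S')\to(T,S)$ be a continuous map of finite CW pairs which restricts to a
bijection $T'\setminus S'\to T\setminus S$. Then the canonical morphism
$$\Aa(T)\lra P=P\big(\Aa(T')\to\Aa(S')\leftarrow\Aa(S)\big)$$
is a quasi-isomorphism.
\end{lem}
\begin{proof}
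After collapsing $S'$ and $S$ to base points, $f$ becomes a continuous bijection of
compact Hausdorff spaces, hence a homeomorphism. So $\Aa(T,S)\to\Aa(T',S')$ is a
quasi-isomorphism.

Let $Q$ be the kernel of the projection $P\to\Aa(S)$. The map $(a,e,0)\mapsto e$ sends
$Q$ onto the acyclic complex $\{e\in\Aa(S')[t,dt]:e(1)=0\}$, with kernel $\Aa(T',S')$.
Hence $\Aa(T',S')\to Q$ is a quasi-isomorphism too. Now $\Aa(T)\to P$ is compatible with
the surjections of both algebras onto $\Aa(S)$, and on their kernels it is the composite
$\Aa(T,S)\to\Aa(T',S')\to Q$. The five lemma concludes the proof.
\end{proof}

\subsection{Smooth projective varieties}
For a smooth projective variety $M$, let $\Hh(M)$ be the ring $H^*(M;\RR)$ with zero
differential. The following theorem is our only use of Hodge theory.

\begin{teo}[{\cite[\S6, Main Theorem]{DGMS}}]\label{dgms}
On the category of smooth projective varieties, the functors $\Aa$ and $\Hh$ are joined
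by a finite string of natural quasi-isomorphisms of cdga's.
\end{teo}

Since naturality matters here, we recall the string. The algebra $\Aa(M)$ is joined to
the de Rham algebra $\Ee(M)$ by quasi-isomorphisms that are natural for smooth maps
\cite[Theorem 11.4]{FHT}. By the $dd^c$-lemma, the inclusion and the projection
$$\Ee(M)\lla\Ker d^c\lra\Ker d^c/\Img d^c$$
are quasi-isomorphisms, and $d$ induces zero on the last term. Both maps are natural,
because $d^c$ commutes with pull-back by holomorphic maps. See also \cite[\S2.1]{EH}.

\subsection{Normal crossings divisors}
We isolate the one property of the model that will be needed.

\begin{defi}
Let $A$ be a cdga with zero differential. We call a morphism of cdga's $\varphi:A\to E$
\emph{strict} if $\varphi(A)\cap dE=0$.
\end{defi}

\begin{prop}\label{model}
Let $Y$ be a smooth projective variety and $D\subset Y$ a simple normal crossings
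divisor. Then the restriction $\Aa(Y)\to\Aa(D)$ is weakly equivalent to a strict morphism
$\varphi:\Hh(Y)\to E$.
\end{prop}
\begin{proof}
Let $D_1,\dots,D_N$ be the irreducible components of $D$. Let $\Ss$ be the set consisting
of $Y$ and all intersections of the $D_i$, ordered by inclusion. Its members are smooth
and projective. By a presheaf we mean a contravariant functor from $\Ss$ to cdga's.

For each presheaf $\Ff$ and $0\leq r\leq N$ we define a presheaf $\Ff_r$ and a morphism
$\eta_r:\Ff\to\Ff_r$. Put $\Ff_0=0$. For $r\geq1$ and $M\in\Ss$ put
$$\Ff_r(M)=P\Big(\Ff_{r-1}(M)\lra\Ff_{r-1}(M\cap D_r)
\xleftarrow{\ \eta_{r-1}\ }\Ff(M\cap D_r)\Big),$$
where the left arrow is restriction, and let $\eta_r$ be the canonical morphism
\begin{equation}\label{eta}
\eta_r(x)=\big(\eta_{r-1}(x),\ \eta_{r-1}(x|_{M\cap D_r}),\ x|_{M\cap D_r}\big).
\end{equation}
The construction is functorial in $\Ff$. By Lemma \ref{les} and induction on $r$, it
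preserves objectwise quasi-isomorphisms. Theorem \ref{dgms} therefore shows that
$\eta_N:\Aa(Y)\to\Aa_N(Y)$ is weakly equivalent to $\eta_N:\Hh(Y)\to\Hh_N(Y)$. We take
the latter as $\varphi:\Hh(Y)\to E$. Two points remain to be checked.

\smallskip
\emph{The morphism $\Aa(Y)\to\Aa_N(Y)$ is weakly equivalent to $\Aa(Y)\to\Aa(D)$.}
Put $U_r=D_1\cup\dots\cup D_r$. We show by induction that $\eta_r:\Aa(M)\to\Aa_r(M)$ is
the restriction to $M\cap U_r$ followed by a quasi-isomorphism
$$\theta_r:\Aa(M\cap U_r)\lra\Aa_r(M)$$
which is natural in $M\in\Ss$. The case $r=N$, $M=Y$ is then our claim. For $r=0$ both
sides are zero. For $r\geq1$, the space $M\cap U_r$ is the union of $M\cap U_{r-1}$ and
$M\cap D_r$, so Lemma \ref{excision} gives a quasi-isomorphism
$$\Aa(M\cap U_r)\lra
P\big(\Aa(M\cap U_{r-1})\to\Aa(M\cap D_r\cap U_{r-1})\leftarrow\Aa(M\cap D_r)\big).$$
By the induction hypothesis, the triple $(\theta_{r-1},\theta_{r-1},\mathrm{id})$ is a
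quasi-isomorphism from the diagram on the right to the diagram defining $\Aa_r(M)$. Let
$\theta_r$ be the resulting composite. It is natural in $M$, it is a quasi-isomorphism by
Lemma \ref{les}, and it sends $x|_{M\cap U_r}$ to the element \eqref{eta}.

\smallskip
\emph{The morphism $\varphi$ is strict.} We show by induction that
$\eta_r:\Hh(M)\to\Hh_r(M)$ is strict for all $M\in\Ss$, the case $r=0$ being trivial. If
$\eta_r(x)$ is a coboundary, then so are its first and third entries in \eqref{eta}. The
first entry vanishes by induction. The third vanishes because $\Hh(M\cap D_r)$ has zero
differential. The second is the image of the third, so $\eta_r(x)=0$.
\end{proof}

\section{Strictness implies formality}\label{Sstrict}

This section contains the algebraic step of the proof. No assumption is made on the
homotopy type of the algebra $E$ below.

\begin{prop}\label{criterion}
Let $A$ be a cdga with zero differential and $\varphi:A\to E$ a strict morphism. Let
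$\psi:C\to E$ be a morphism from a cdga concentrated in degree $0$, and put
$P=P(A\to E\leftarrow C)$. If $H^0(P)=\RR$, then $P$ has a subalgebra with zero
differential whose inclusion is a quasi-isomorphism. In particular, $P$ is formal.
\end{prop}
\begin{proof}
The graded subspace $V=\varphi(A)+\psi(C)$ of $E$ consists of cocycles. It meets $dE$
only in $0$, since there are no coboundaries in degree $0$ and $V$ agrees with
$\varphi(A)$ in positive degrees. Choose a graded subspace $K\subset E$ with
$$\Ker d=dE\oplus V\oplus K,$$
and consider the following two spaces of cocycles of $P$:
$$B=\{(a,\varphi(a),c):\varphi(a)=\psi(c)\},\qquad
K'=\{(0,dt\cdot\kappa,0):\kappa\in K\}.$$
Since $V$ injects into $H^*(E)$, the kernel of $\psi-\varphi:A\oplus C\to H^*(E)$ is
identified with $B$ and its cokernel with $K$. By Lemma \ref{les}, the map
$B\oplus K'\to H^*(P)$ is an isomorphism. In particular $B^0=\RR\cdot1$.

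It remains to see that $B\oplus K'$ is closed under products. The space $B$ is a
subalgebra of $P$, and $K'\cdot K'=0$ because $dt\cdot dt=0$. An element of $B$ of degree
$0$ is a scalar, so it preserves $K'$. An element of $B$ of positive degree has $c=0$ and
hence $\varphi(a)=0$. It is thus of the form $(a,0,0)$, and it annihilates $K'$.
\end{proof}

\section{Formality of varieties with isolated singularities}\label{Sisolated}

We now combine Propositions \ref{model} and \ref{criterion}. The two remaining classical
results are the following.

\begin{teo}[Hironaka \cite{Hi1}]\label{resolution}
Let $X$ be a projective variety and $Z$ a closed subvariety containing its singular
locus. There is a morphism $f:Y\to X$ from a smooth projective variety such that $f$ is
an isomorphism over $X\setminus Z$ and $f^{-1}(Z)$ is a simple normal crossings divisor.
\end{teo}

For reducible $X$, one resolves each irreducible component not contained in $Z$ and takes
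the disjoint union.

\begin{teo}[{\cite[Corollary 6.9]{HS}, see also \cite[\S12]{Su}}]\label{descent}
Let $A$ be a cdga over $\QQ$ with $H^0(A)=\QQ$ and with finite-dimensional cohomology in
each degree. If $A\otimes\RR$ is formal, then so is $A$.
\end{teo}

For a finite CW complex $X$, the map $\Aa_{pl}(X)\otimes\RR\to\Aa(X)$ is a
quasi-isomorphism. So a connected finite CW complex $X$ is formal as soon as $\Aa(X)$ is.

\begin{teo}\label{main}
Every complex projective variety $X$ with isolated singularities is formal.
\end{teo}
\begin{proof}
A finite disjoint union of formal spaces is formal, so we may take $X$ connected. Let
$\Sigma$ be the finite set of singular points. Choose $f:Y\to X$ as in Theorem
\ref{resolution} with $Z=\Sigma$, and put $D=f^{-1}(\Sigma)$. Lemma \ref{excision},
applied to $f:(Y,D)\to(X,\Sigma)$, gives
$$\Aa(X)\simeq P\big(\Aa(Y)\to\Aa(D)\leftarrow\RR^\Sigma\big).$$
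By Proposition \ref{model}, a string of quasi-isomorphisms joins the left arrow to a
strict morphism $\Hh(Y)\to E$. The right arrow can be carried along this string. Indeed,
for any cdga $E'$, a morphism $\RR^\Sigma\to E'$ is the same as an algebra map to the
subalgebra $H^0(E')\subset E'$, and quasi-isomorphisms restrict to isomorphisms of these
subalgebras. Lemma \ref{les} now yields
$$\Aa(X)\simeq P\big(\Hh(Y)\to E\leftarrow\RR^\Sigma\big).$$
Since $X$ is connected, the right-hand side has $H^0=\RR$, so it is formal by Proposition
\ref{criterion}. By Theorem \ref{descent}, $X$ is formal.
\end{proof}

Theorem \ref{main} contains Theorems 4.1, 4.3 and 4.5 of \cite{CC}. The role of the links
in that paper can now be explained. The classes represented here by $K'$ are given
arbitrary representatives there, within each bidegree of the weight spectral sequence.
The hypothesis on the links, together with purity above the middle degree, forces these
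classes into degree $n$, and their mutual products then vanish for reasons of dimension.
Representatives divisible by $dt$ have zero products in whatever degree they lie.

\begin{example}[Hilbert modular varieties]
Let $\Gamma$ be a torsion-free congruence subgroup of the Hilbert modular group of a
totally real field of degree $n\geq3$. The Baily--Borel compactification $X$ of the
associated Hilbert modular variety is a normal projective variety of dimension $n$,
smooth away from finitely many cusps. The link $L$ of a cusp is a bundle of $n$-tori over
an $(n-1)$-torus (see \cite{Fr}). Thus $H^1(L;\QQ)\neq0$, and the condition on the links
fails. By Theorem \ref{main}, $X$ is nevertheless formal.
\end{example}

\begin{example}[Singular locus of dimension one]
By \cite{KK}, the integral Heisenberg group is the fundamental group of a projective
surface $S$ with simple normal crossings. This group has a non-zero triple Massey product
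of classes of degree $1$. The product remains non-zero on $S$, because the classifying
map is bijective on $H^1$ and injective on $H^2$. Hence $S$ is not formal, and Theorem
\ref{main} does not extend to varieties that are singular along a curve.
\end{example}

\section{Formality of contractions}\label{Scontractions}

Given a closed subvariety $Z$ of a projective variety $X$, write $X/Z$ for the space in
which every connected component of $Z$ has been collapsed to its own point. It is a
finite CW complex, but it need not be a variety. When $Z$ contains the singular locus,
\cite[Theorem 5.3]{CC} proves that $X/Z$ is formal under an additional condition on its
weights, on its links or on a resolution. No such condition is necessary.

\begin{teo}\label{contraction}
Let $X$ be a complex projective variety and $Z$ a closed subvariety containing the
singular locus of $X$. Then $X/Z$ is formal.
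\end{teo}
\begin{proof}
We may take $X$, and hence $X/Z$, connected. Let $\Sigma\subset X/Z$ be the image of $Z$,
which is a finite set. Choose $f:Y\to X$ as in Theorem \ref{resolution} and put
$D=f^{-1}(Z)$. Then $Y$ is smooth and projective, $D$ is a simple normal crossings
divisor, and $(Y,D)\to(X/Z,\Sigma)$ is a map of finite CW pairs which is bijective on
complements. These are the only properties of the resolution used in the proof of Theorem
\ref{main}, so that proof applies to $X/Z$.
\end{proof}

\begin{example}[One-point compactifications]
Let $U$ be a connected, non-compact, smooth quasi-projective variety. Write
$U=Y\setminus D$ with $Y$ smooth and projective and $D$ a simple normal crossings
divisor. The same proof, applied to the map $(Y,D)\to(U\cup\{\infty\},\{\infty\})$, shows
that the one-point compactification of $U$ is formal.
\end{example}

\end{document}
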